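\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\der}{{\rm d}}
\newcommand{\la}{\lambda}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\zb}{\bar{\zeta}}
\newcommand{\mb}{\bar{\mu}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{CR manifolds that lift to Einstein spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem of deciding which strictly pseudoconvex 3-dimensional CR manifolds are spaces of shearfree null geodesics in Einstein spacetimes. We prove that a closed CR manifold with noncyclic fundamental group lifts to a nonflat Ricci-flat spacetime if and only if it is Sasakian of constant Webster curvature, and that all such lifts are NUT metrics. No symmetry, analyticity or embeddability is assumed. Locally, and for any cosmological constant, we prove that a hypersurface in $\bbC^2$ with an Einstein lift satisfies an algebraic differential equation, and that there are nontrivial equations of this kind even for rigid hypersurfaces and for tubes. In particular no open piece of the tube $\im w=\Gamma(\re z)$ has an Einstein lift.
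\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about the CR manifolds which underlie solutions of Einstein's equations. A twisting shearfree congruence of null geodesics in a spacetime has a 3-dimensional leaf space, which is a strictly pseudoconvex \emph{CR manifold}. Following Robinson and Trautman, one calls the spacetime a \emph{lift} of this CR manifold. Every CR manifold has many lifts. The problem, discussed by Nurowski and Trautman \cite{NT}, is to characterize those which have an \emph{Einstein} lift.

Earlier work has approached this problem from three sides. Lewandowski, Nurowski and Tafel \cite{LNT}, and then Hill, Lewandowski and Nurowski \cite{HLN}, showed that Einstein's equations produce CR functions. This is an obstruction for nonembeddable structures, but it says nothing about hypersurfaces in $\bbC^2$. In the opposite direction, if one gives up a single Einstein equation and allows \emph{pure radiation}, then every embeddable structure lifts locally. This is due to \cite{HLN} in the real analytic case and to Ganji \cite{Ga} in the smooth case. Finally, Hill and Nurowski \cite{HN} found the local invariants of \emph{oriented congruence structures}, which are CR manifolds with a preferred transversal line field, and constructed Einstein lifts of some homogeneous ones.

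Our first result is \emph{global}. An Einstein lift endows its CR manifold with a canonical oriented congruence without shear. On a \emph{closed} manifold this is a transversely holomorphic flow, and such flows were classified by Brunella and Ghys \cite{Br,Gh}. We combine their classification with an integral identity. The outcome, Theorem \ref{main}, is a \emph{complete list} of the closed CR manifolds with noncyclic fundamental group which have nonflat Ricci-flat lifts, and of the lifts themselves. The list does not grow if pure radiation of nonnegative density is allowed, in sharp contrast with the local theory. The integral identity is a form of the Trautman--Bondi mass loss formula \cite{Tr,Bo}. The Trautman--Bondi mass was used for a different rigidity question, about asymptotically simple algebraically special spacetimes, by Mason \cite{Ma} and by Chru\'sciel and Tod \cite{CT}. Nonradiative algebraically special solutions were studied locally by Trim and Wainwright \cite{TW}.

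Our second result, Theorem \ref{local}, is \emph{local} and holds for every cosmological constant. It gives obstructions for embeddable structures. For lifts to Minkowski space such obstructions were pointed out by Penrose \cite{Pe}, who counted free functions; explicit obstructions to embeddings into hyperquadrics are due to Zaitsev \cite{Za}. A similar count suggests that a generic hypersurface has no Einstein lift. But counting gives no information about hypersurfaces \emph{with symmetries}, such as the rigid ones used in \cite{HN}, because a lift need not inherit the symmetries. We use a Noetherian argument from differential algebra instead. It covers these cases and yields \emph{explicit} real analytic examples without Einstein lifts.

We do not solve the lifting problem in full. On manifolds with cyclic fundamental group we need a hypothesis on the congruence. For nonzero cosmological constant we classify only stationary lifts of closed manifolds. Flat lifts, which are the subject of the Kerr theorem, are not classified here. The local conditions are only necessary, and we do not compute them.

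Everything is $C^\infty$, and all CR manifolds are 3-dimensional, connected and strictly pseudoconvex. Closed means compact without boundary. The signature is $(+,+,+,-)$, and juxtaposition of 1-forms denotes their symmetrized product.

\section{Lifts and the reduced Einstein equations}

A CR structure on $M$ is locally given by a real 1-form $\la$ and a complex 1-form $\mu$ with $\la\wedge\mu\wedge\mb\neq0$. One may rescale both forms, and add a multiple of $\la$ to $\mu$. Strict pseudoconvexity means that $\la\wedge\der\la\neq0$.

\begin{definition}
A \emph{lift} of $M$ is a Lorentzian metric on $M\times\bbR$ which locally has the form
$$g=2P^2\big[\mu\mb+\la(\der r+W\mu+\bar W\mb+H\la)\big],$$
where $r$ is a coordinate along the \emph{rays} $\{x\}\times\bbR$.
\end{definition}

We consider the equations
\begin{equation}\label{ein}
Ric(g)=\Lambda g+\Phi\,\la\otimes\la
\end{equation}
with constant $\Lambda$. The lift is \emph{Einstein} if $\Phi\equiv0$. The condition $\Phi\geq0$ does not depend on the choice of $\la$.

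Suppose that $\zeta$ is a CR function with $\la\wedge\der\zeta\wedge\der\zb\neq0$. We then take $\mu=\der\zeta$ and scale $\la$ so that
\begin{equation}\label{str}
\der\la=i\mu\wedge\mb+(c\mu+\bar c\mb)\wedge\la .
\end{equation}
This defines a complex function $c$. The frame $(\partial,\db,\partial_0)$ dual to $(\mu,\mb,\la)$ satisfies $[\partial,\db]=-i\partial_0$. For a positive function $p$ on $M$ we put
$$\alpha=2\partial\log p+c,\qquad A=\partial\log p+c,\qquad I=\partial A+A^2 .$$

We rely on the following known reduction of (\ref{ein}). It is proved in \cite{HLN}; see also \cite[Theorem 1]{ZF}. Our $t$ is the $\tan\frac r2$ of these references. For $\Lambda=0$ it is equivalent to Kerr's classical form of the equations \cite[Chapters 29, 30]{SK}.

\begin{theorem}\label{red}
A lift satisfies (\ref{ein}) for some $\Phi$ if and only if locally there exist a CR function $\zeta$ as above, a coordinate $t$ along the rays, and functions $p>0$ and $n$ (complex) on $M$, such that
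\begin{gather}
g=2p^2\Big[(1+t^2)\mu\mb+2\la\big(\der t+(t+i)\alpha\mu+(t-i)\bar\alpha\mb+\mathcal H\la\big)\Big],\label{met}\\
\mathcal H=t\,\partial_0\log p-2\re(\db A)+\frac{8}{p^4}\re\frac{n}{1-it}+\frac{\Lambda}{3}p^2(t^2+5),\nonumber
\end{gather}
and
\begin{gather}
\partial n+3cn=0,\label{e1}\\
\Big[\partial\db+\db\partial+\bar c\partial+c\db+\tfrac12c\bar c+\tfrac34(\partial\bar c+\db c)\Big]p=\frac{n+\bar n}{p^3}+\tfrac23\Lambda p^3.\label{e2}
\end{gather}
In this case $\Phi$ is a positive multiple of the real function
\begin{equation}\label{e3}
\mathcal R=(\partial+2c)\Big[p^2\big(\partial\bar I-2\Lambda p^2\bar\alpha\big)\Big]+2ip\,\partial_0\Big(\frac{n}{p^3}\Big).
\end{equation}
The Weyl coefficient $\Psi_2$ vanishes exactly where $n$ does. If $\Lambda=0$ and $n\equiv I\equiv0$, the metric is flat.
\end{theorem}

\section{The oriented congruence of a lift}

\subsection{Transformation rules}
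In order to use Theorem \ref{red} globally we compare two local representations (\ref{met}) of one metric, and mark the second by primes.

The null vector field $p^{-2}\partial_t$ is metrically dual to $2\la$, and its contraction with $\der\la$ is zero. Hence $p^2t$ is an affine parameter on the rays. Therefore $t'=ft+q$, where $f\neq0$ and $q$ are functions on $M$. We also have $\mu'=\chi\mu+y\la$ and, by (\ref{str}), $\la'=|\chi|^2\la$.

Both expressions for $g$ are rational in $t$, so we may compare their behaviour as $t\to\infty$. The terms of order $t^2$ give
$$p^2\mu\mb=f^2p'^2\mu'\mb'\quad\text{modulo }\la^2 .$$
Thus $y=0$ and $p^2=f^2|\chi|^2p'^2$. The coefficient of $\la\,\der t$ gives $p^2=f|\chi|^2p'^2$, so $f=1$. Restricting $g$ to $\ker\la$ we then get $q=0$. From $\der\zeta'=\chi\der\zeta$ we see that $\zeta'$ is a holomorphic function of $\zeta$. Comparing finally the poles at $t=-i$ in the coefficient of $\la^2$, we obtain
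\begin{equation}\label{tra}
t=t',\quad\la=|\chi|^{-2}\la',\quad p=|\chi|p',\quad n=|\chi|^6n',\quad c=\chi c'-\frac{\chi_\zeta}{\chi},
\end{equation}
where $\chi=\der\zeta'/\der\zeta$. It follows that $A=\chi A'-\chi_\zeta/(2\chi)$ and
\begin{equation}\label{sch}
I=\chi^2I'-\tfrac12\{\zeta',\zeta\},
\end{equation}
where the braces denote the Schwarzian derivative.

In particular the curves $\zeta={\rm const}$, oriented by $\partial_0$, are globally defined on $M$. In the terminology of \cite{HN} we have proved the following.

\begin{proposition}\label{cong}
A lift satisfying (\ref{ein}) determines an oriented congruence on $M$ with nonvanishing twist and vanishing shear. The functions $\zeta$ make it a transversely holomorphic flow.
\end{proposition}

From now on `the congruence' means this foliation of $M$, and not the foliation of the spacetime by rays. A function or form on $M$ is \emph{basic} if it is locally pulled back from the $\zeta$-plane. If $M$ is closed, the maximum principle shows that a basic function which is antiholomorphic, or real and subharmonic, is constant.

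We say that $V$ has \emph{weight} $(j,k)$ if $V=\chi^j\bar\chi^kV'$. The volume form $\nu=i\mu\wedge\mb\wedge\la$ has weight $(-2,-2)$, and (\ref{str}) gives
\begin{equation}\label{div}
\der\big(V\,\partial\lrcorner\,\nu\big)=(\partial V+cV)\,\nu,\qquad
\der\big(V\,\partial_0\lrcorner\,\nu\big)=(\partial_0V)\,\nu .
\end{equation}
The 2-forms on the left are globally defined when $V$ has weight $(1,2)$ and $(1,1)$, respectively.

\subsection{Transverse metrics}
A \emph{transverse metric} is a globally defined tensor
$$h=2e^{-2}\mu\mb,$$
where $e>0$ is basic and has weight $(-\frac12,-\frac12)$. Its area form, Gaussian curvature and Laplacian are
$$\omega=ie^{-2}\mu\wedge\mb,\qquad K=2(ee_{\zeta\zb}-e_\zeta e_{\zb}),\qquad\Delta=2e^2\partial_\zeta\partial_{\zb}.$$
Given a transverse metric, (\ref{tra}) shows that
$$\eta=\frac pe\,\la,\qquad X=\frac ep\,\partial_0,\qquad S=pe,\qquad N=\frac{e^3n}{p^3}$$
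are globally defined on $M$. With $a=A-\partial\log e$, equations (\ref{str}) and (\ref{e1}) read
\begin{equation}\label{deta}
\der\eta=S\omega+b\wedge\eta,\qquad b=a\mu+\bar a\mb,\qquad\partial N=-3aN .
\end{equation}
Thus $b$ is a global 1-form. Differentiating the first equation we find
\begin{equation}\label{XS}
(XS)\,\omega\wedge\eta+\der b\wedge\eta=0 .
\end{equation}

\subsection{The classification of Brunella and Ghys}
By \cite{Br,Gh}, an oriented transversely holomorphic flow on a closed 3-manifold $M$ is one of the following:
\begin{itemize}
\item[(a)] a Seifert fibration;
\item[(b)] a linear flow on the 3-torus;
\item[(c)] the strong stable foliation of the suspension of a hyperbolic automorphism of the 2-torus;
\item[(d)] a member of three further families, all of which live on $\bbS^2\times\bbS^1$, on $\bbS^3$ or on lens spaces.
\end{itemize}
Proposition \ref{cong} therefore has an immediate topological consequence.

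\begin{corollary}
If a closed CR manifold has a lift satisfying (\ref{ein}), for any $\Lambda$ and $\Phi$, then it is Seifert fibred or is a torus bundle over the circle. In particular no CR structure on a closed hyperbolic 3-manifold has an Einstein lift.
\end{corollary}

\begin{lemma}\label{unif}
If $M$ is closed and $\pi_1(M)$ is not cyclic, the congruence has a transverse metric of constant curvature.
\end{lemma}
\begin{proof}
Case (d) is excluded. In case (a) the leaf space is a closed complex orbifold of dimension one. If it were a bad orbifold, $M$ would be a union of two solid tori, and $\pi_1(M)$ would be cyclic. So it is good, and it has a conformal metric of constant curvature.

In cases (b) and (c) the leaf space of the universal cover is diffeomorphic to a plane, and every deck transformation acts on it either trivially or without fixed points. As a Riemann surface it is the disc or $\bbC$. In the first case the Poincar\'e metric is invariant. In the second the deck transformations act by translations, and the flat metric is invariant.
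\end{proof}

\section{Stationary lifts of closed CR manifolds}\label{stat}

In this preparatory section $\Lambda$ is arbitrary.

\begin{definition}
A lift satisfying (\ref{ein}) is \emph{stationary} if there is a transverse metric for which $a\equiv0$ and $N$ is basic.
\end{definition}

Let $M$ be closed, and let the lift be stationary with $\Phi\geq0$. By (\ref{XS}) the function $S$ is basic. By (\ref{deta}) the function $N$ is antiholomorphic, hence constant. Put $\tau=S/e^2$. Then
$$p=\tau e,\qquad c=-\partial\log\tau,\qquad A=\partial\log e,\qquad\alpha=\partial\log S .$$
In the coordinate $\varrho=St$ the metric (\ref{met}) becomes
\begin{equation}\label{knut}
\begin{split}
g={}&(\varrho^2+S^2)\,h+4\eta\big(\der\varrho+iS_\zeta\der\zeta-iS_{\zb}\der\zb\big)\\
&+4\Big(-K+8\re\frac{N}{S-i\varrho}+\frac\Lambda3(\varrho^2+5S^2)\Big)\eta^2,\qquad\der\eta=S\omega .
\end{split}
\end{equation}
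In particular $X$ is a Killing field.

The left side of (\ref{e2}) equals
$$\tfrac12e\tau_{\zeta\zb}+\tau_\zeta e_{\zb}+\tau_{\zb}e_\zeta+2\tau e_{\zeta\zb}=\frac{e^2S_{\zeta\zb}+KS}{2e^3},$$
so that (\ref{e2}) is
\begin{equation}\label{s1}
\tfrac12\Delta S+KS=4\re N+\tfrac43\Lambda S^3 .
\end{equation}
Further, $\bar I=e_{\zb\zb}/e$ and $\partial\bar I=K_{\zb}/(2e^2)$, so that (\ref{e3}) is
\begin{equation}\label{s2}
\mathcal R=\tfrac12\tau^2\,(K-2\Lambda S^2)_{\zeta\zb}.
\end{equation}
Since $\mathcal R\geq0$, the maximum principle gives $\Phi\equiv0$ and $K=\kappa+2\Lambda S^2$ with a constant $\kappa$. Now (\ref{s1}) reads
$$\tfrac12\Delta S+\kappa S+\tfrac23\Lambda S^3=4\re N .$$

Let $B$ be the tracefree Hessian of $S$ with respect to $h$. Differentiating the last equation we get
$${\rm div}\,B=\tfrac12\der\Delta S+K\der S=0 .$$
Hence $|B|^2={\rm div}\,(B(\nabla S))$, that is, $|B|^2\omega=\der\beta$ for a global basic 1-form $\beta$. Because $\der\eta\wedge\beta=0$, the form $|B|^2\eta\wedge\omega=-\der(\eta\wedge\beta)$ is exact. Thus $B\equiv0$.

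Suppose that $S$ is not constant. Its rotated gradient is then a nontrivial Killing field of $h$, which cannot vanish at a point together with its first derivatives. So at each critical point the transverse Hessian of $S$ is a nonzero multiple of $h$. Thus $S$ is a Morse--Bott function on $M$ whose critical set consists of circles of local minima and of local maxima. It follows that $M$ is a union of two solid tori, and $\pi_1(M)$ is cyclic. Where $\der S\neq0$, the equation $B=0$ gives locally
\begin{equation}\label{carter}
h=\frac{\der S^2}{U}+U\der\phi^2,\qquad U=U_0+8(\re N)S-\kappa S^2-\tfrac13\Lambda S^4,
\end{equation}
because $U=|\der S|^2$ is a function of $S$ with derivative $\Delta S$. We collect these facts.

\begin{proposition}\label{pstat}
A stationary lift of a closed CR manifold with $\Phi\geq0$ is Einstein. It is given by (\ref{knut}) with constant $N$ and with $K-2\Lambda S^2$ equal to a constant $\kappa$. Either $S$ and $K$ are constant, or $\pi_1(M)$ is cyclic and $h$ is given by (\ref{carter}).
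\end{proposition}

The metrics (\ref{knut}) with constant $S$ and $K$ are the \emph{NUT metrics}. Those with (\ref{carter}) are Carter's \emph{Kerr--NUT metrics} with cosmological constant; see \cite{SK}.

\section{Vanishing cosmological constant}

We now show that for $\Lambda=0$ the Killing field need not be assumed. In Sections \ref{ml} and \ref{kf} we suppose that $M$ is closed, that $\Lambda=0$ and $\Phi\geq0$, and that the congruence has a transverse metric of constant curvature $\kappa$. We use only coordinates $\zeta$ in which
$$e=1+\tfrac12\kappa\zeta\zb .$$
They are related by M\"obius transformations. By (\ref{sch}), $I$ then has weight $(2,0)$.

\subsection{The integral identity}\label{ml}
Write $D=\partial+c$. We have $Dp=Ap$ and $D^2p=Ip$. Therefore
$$D^2(\bar Ip)=p\,\partial^2\bar I+2Ap\,\partial\bar I+|I|^2p=p^{-1}(\partial+2c)(p^2\partial\bar I)+|I|^2p .$$
By (\ref{tra}), the operator $\partial+jc$ takes weight $(j,k)$ to weight $(j+1,k)$. Hence
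$$V=e\,(\partial+\tfrac12c)(\bar Ip)-\bar Ip\,(\partial-\tfrac12c)e=eD(\bar Ip)-e_\zeta\bar Ip$$
has weight $(1,2)$. Since $e_{\zeta\zeta}=0$, we have $DV=eD^2(\bar Ip)$. Equation (\ref{e3}) now gives
$$\frac ep\,\mathcal R+ep|I|^2=DV+2i\,\partial_0\Big(\frac{en}{p^3}\Big).$$
The function $en/p^3$ has weight $(1,1)$. By (\ref{div}) and Stokes' theorem,
$$\int_M\Big(\frac ep\,\mathcal R+ep|I|^2\Big)\nu=0 .$$
Both terms are nonnegative. Using (\ref{e3}) once more we conclude that
\begin{equation}\label{norad}
\Phi\equiv0,\qquad I\equiv0,\qquad XN\equiv0 .
\end{equation}
If $N\equiv0$, the metric is flat. We assume from now on that $N\not\equiv0$.

\subsection{The Killing field}\label{kf}
The function $N$ is basic, and on any local transversal to the congruence it satisfies $N_\zeta=-3aN$ with smooth $a$. So locally it is an antiholomorphic function times a nonvanishing one. As $M$ is connected, $N\neq0$ on a dense set. Hence $a$, and with it $b$, is basic.

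By (\ref{XS}) the function $XS$ is then constant along each curve of the congruence. The field $X$ is complete and $S$ is bounded, so $XS\equiv0$ and
$$\der b=0 .$$

The curves of the congruence need not be closed, so we pass to the universal cover $\tilde M$. Let $\Sigma$ be the simply connected complete surface of curvature $\kappa$. The local maps $\zeta$ continue to a developing map $\tilde M\to\Sigma$. It is a Riemannian submersion for the complete metric $\eta^2+h$, and is therefore a fibre bundle \cite{He}. Its fibres are connected because $\Sigma$ is simply connected. The deck transformations induce a group $G$ of orientation preserving isometries of $\Sigma$. This group is \emph{cocompact}, in the sense that the translates of some compact set cover $\Sigma$.

The basic objects $N$ and $b$ descend to $G$-invariant objects on $\Sigma$. There we write $b=\der\log v$ with $v>0$. Every $\gamma\in G$ multiplies $v$ by a positive constant $\epsilon(\gamma)$. With $\ell=ev$ we have $A=\partial\log\ell$, so $I=0$ means that $\ell_{\zeta\zeta}=0$. Since $\ell$ is real,
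\begin{equation}\label{herm}
\ell=\ell_2\zeta\zb+\ell_1\zeta+\bar\ell_1\zb+\ell_0
\end{equation}
with constant coefficients. Moreover, by (\ref{deta}), the function $v^3N$ is antiholomorphic. We treat the three signs of $\kappa$ in turn.

\subsubsection{The case $\kappa>0$}
Comparing maxima of $v$ on the sphere we get $\epsilon\equiv1$. Thus $v^{-2}h$ is another transverse metric on $M$. For this metric $a\equiv0$, and the new function $N$, which is $v^3N$, is basic. The lift is stationary.

\subsubsection{The case $\kappa=0$}
Here $v=\ell$ is positive on $\bbC$. If $\ell_2\neq0$, then $v$ has exactly one critical point. This point would be fixed by $G$, contrary to cocompactness. So $\ell_2=0$, and positivity forces $\ell_1=0$. Hence $a\equiv0$ and the lift is stationary.

\subsubsection{The case $\kappa<0$}
Realize $\Sigma$ as a hyperboloid in $\bbR^{2,1}$. Then (\ref{herm}) says that $v(x)=v_0+\langle\xi,x\rangle$, with $v_0\in\bbR$ and $\xi\in\bbR^{2,1}$. We claim that $\xi=0$.

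Suppose not. Then $v$ is unbounded, so it is not $G$-invariant, and $\epsilon(\gamma)\neq1$ for some $\gamma\in G$. It follows that $v_0=0$ and that $\xi$ is a null vector whose direction is fixed by $G$. In a suitable upper half-plane coordinate $\zeta$ we have $v={\rm const}/\im\zeta$, the group $G$ consists of real affine maps, and $\gamma$ is a dilation.

By cocompactness some element of $G$ moves the axis of $\gamma$. Its commutator with $\gamma$ is a nontrivial real translation. Conjugating by powers of $\gamma$ we find arbitrarily small translations in $G$. They preserve the antiholomorphic function $v^3N$, which must therefore be constant. So $N$ is a nonzero multiple of $(\im\zeta)^3$. This is impossible, since $N$ is bounded. Hence $\xi=0$, $a\equiv0$, and the lift is stationary.

\medskip
Together with Proposition \ref{pstat} this proves the following theorem.

\begin{theorem}\label{rigid}
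Let $g$ be a lift of a closed CR manifold with $Ric(g)=\Phi\la\otimes\la$ and $\Phi\geq0$. Suppose that its congruence has a transverse metric of constant curvature. Then $\Phi\equiv0$, and $g$ is flat, a NUT metric or a Kerr--NUT metric.
\end{theorem}

\subsection{The classification}
For noncyclic fundamental groups the hypothesis on the congruence is automatic, and we obtain a statement in terms of the CR manifold alone.

\begin{theorem}\label{main}
Let $M$ be a closed strictly pseudoconvex 3-dimensional CR manifold whose fundamental group is not cyclic. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $M$ has a Ricci-flat lift which is not flat;
\item[(ii)] $M$ has a nonflat lift with $Ric(g)=\Phi\la\otimes\la$ and $\Phi\geq0$;
\item[(iii)] $M$ has a contact form with vanishing Tanaka--Webster torsion and constant Webster curvature.
\end{itemize}
Every lift as in (ii) is an open part of a Ricci-flat NUT spacetime
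\begin{equation}\label{nut}
g=(\varrho^2+S^2)\,h+4\eta\,\der\varrho-4\,\frac{K(\varrho^2-S^2)-2m\varrho}{\varrho^2+S^2}\,\eta^2,\qquad\der\eta=S\omega,
\end{equation}
on $M\times\bbR$. Here $S>0$, $m$ and the curvature $K$ of $h$ are constants, and $(m,K)\neq(0,0)$.
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). Assume (ii). By Lemma \ref{unif} and Sections \ref{ml} and \ref{kf}, the lift is stationary with $N\neq0$. By Proposition \ref{pstat}, $S$ and $K$ are constant. Equation (\ref{s1}) gives $4\re N=KS$. With $m=-4\im N$, formula (\ref{knut}) becomes (\ref{nut}). The coordinate $\varrho$ is global by (\ref{tra}).

Since $\der\eta=S\omega$, the field $X$ is the Reeb field of $\eta$. It preserves $\eta$ and the functions $\zeta$, hence the CR structure. So the torsion vanishes. The Webster curvature is a constant multiple of the curvature of $Sh$. This gives (iii).

Conversely, let $\eta$ be a contact form as in (iii), with positive Levi form. The local quotients by its Reeb field are Riemann surfaces. They carry a metric $h=2e^{-2}\der\zeta\der\zb$ of constant curvature $K$ whose area form is $\der\eta$. Choose a constant $N\neq0$ with $4\re N=K$, and put $\la=e^2\eta$, $p=1/e$, $n=N/e^6$. Then $S=1$ and $a=0$. By (\ref{deta}), (\ref{s1}) and (\ref{s2}), equations (\ref{e1}), (\ref{e2}) and $\mathcal R=0$ hold. Thus (\ref{nut}) is a Ricci-flat lift, and $\Psi_2\neq0$.
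\end{proof}

The oriented congruences occurring here are, for $K=0$, $K>0$ and $K<0$, the standard splitting of the Heisenberg group, the spherical structure and the Poincar\'e disc structure of \cite{HN}. All three are flat as CR structures.

\begin{corollary}
A closed CR manifold with noncyclic fundamental group and a nonflat Ricci-flat lift is locally CR equivalent to the sphere, and the lift is of Petrov type $D$. In particular, no twisting vacuum metric of type $II$, $III$ or $N$ has such a manifold as its space of rays.
\end{corollary}

\begin{remark}
Theorem \ref{rigid} also applies to $\bbS^3$ whenever the congruence is a circle fibration. The flows on $\bbS^3$, lens spaces and $\bbS^2\times\bbS^1$ which have no transverse metric of constant curvature remain open. A list for them should be expected to include accelerating Pleba\'nski--Demia\'nski metrics \cite{PD}.
\end{remark}

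\section{Local obstructions}

We return to arbitrary $\Lambda$ and work locally. Consider a strictly pseudoconvex hypersurface
\begin{equation}\label{hyp}
\im w=F(x,y,u),\qquad z=x+iy,\quad u=\re w,
\end{equation}
in $\bbC^2$. We distinguish three classes, according to the number $d$ of variables in $F$: \emph{general} hypersurfaces ($d=3$), \emph{rigid} ones, $F=F(x,y)$ ($d=2$), and \emph{tubes}, $F=F(x)$ ($d=1$). In each class the functions $\zeta$, $p$, $n$ which describe a lift may depend on all three variables.

\subsection{The equations as a differential ideal}
Put
\begin{gather*}
L=\frac{-iF_z}{1-iF_u},\qquad Z=\partial_z-L\partial_u,\\
\theta=\der u+L\der z+\bar L\der\bar z,\qquad\sigma=i(\bar ZL-Z\bar L).
\end{gather*}
The CR functions are the solutions of $\bar Z\zeta=0$. We have $\der\theta(Z,\bar Z)=i\sigma$, so strict pseudoconvexity means $\sigma\neq0$. The function $\sigma$ is linear in the second derivatives of $F$, and
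\begin{equation}\label{lev}
\frac{\partial\sigma}{\partial F_{xx}}=\frac1{2(1+F_u^2)} .
\end{equation}
The objects in Theorem \ref{red} are given by
$$\partial=\frac{1}{Z\zeta}\,Z,\qquad\partial_0=i[\partial,\db],\qquad\la=\frac{Z\zeta\cdot\bar Z\zb}{\sigma}\,\theta,\qquad c=\der\la(\partial,\partial_0).$$
In particular
\begin{equation}\label{cc}
c=-\partial\sigma/\sigma+\big(\text{terms of order at most two in }F,\zeta,\zb\big).
\end{equation}

We now treat $F,\zeta,\zb,p,n,\bar n,\Lambda$ as independent differential indeterminates over $\bbC$, for the derivations $\partial_x,\partial_y,\partial_u$. Let $R$ be the ring of differential polynomials in them, with $1+F_u^2$, $\sigma$, $Z\zeta$, $\bar Z\zb$ and $p$ inverted. Let $\mathfrak a_3\subset R$ be the radical differential ideal generated by $\Lambda_x,\Lambda_y,\Lambda_u$ and by the six equations
\begin{equation}\label{six}
\bar Z\zeta=0,\quad Z\zb=0,\quad\partial n+3cn=0,\quad\db\bar n+3\bar c\bar n=0,\quad(\ref{e2}),\quad\mathcal R=0 .
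\end{equation}
Define $\mathfrak a_2$ by adding the generator $F_u$, and $\mathfrak a_1$ by adding $F_u$ and $F_y$. By Theorem \ref{red}, an Einstein lift of a hypersurface of class $d$ locally gives smooth functions on which all elements of $\mathfrak a_d$ vanish.

By the Ritt--Raudenbush theorem \cite{Ko}, $\mathfrak a_d$ is an intersection of finitely many prime differential ideals. Let $\mathfrak p$ be one of them, and let $E$ be the field of fractions of $R/\mathfrak p$.

\begin{lemma}\label{fg}
The field $E$ is generated over $\bbC$ by finitely many elements together with their derivatives with respect to $y$ and $u$ only.
\end{lemma}
\begin{proof}
Define the \emph{rank} of a derivative of $F$, $\zeta$ or $\zb$ to be its order. Define the rank of a derivative of $p$, $n$ or $\bar n$ to be its order plus two. By (\ref{cc}), the equations (\ref{six}) contain derivatives of rank at most $1,1,3,3,4,6$, respectively. Apply to each of them the power of $\partial_x$ which raises this number to $7$. The six new equations are affine in the derivatives of rank $7$, with coefficients of lower rank. We claim that in $E$ they can be solved for
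\begin{equation}\label{top}
\partial_x^7F,\quad\partial_x^5p,\quad\partial_x^7\zeta,\quad\partial_x^7\zb,\quad\partial_x^5n,\quad\partial_x^5\bar n .
\end{equation}

Indeed, by (\ref{cc}), the terms of highest rank in (\ref{e2}) and in $\mathcal R$ are those of
$$p\,\partial\db\big(2\log p-\tfrac32\log\sigma\big)\qquad\text{and}\qquad p^2\,\partial^2\db^2\big(\log p-\log\sigma\big).$$
No derivative of $\zeta,\zb,n,\bar n$ of highest rank occurs in them. The coefficients of $\partial_x$ in $\partial$ and $\db$ are invertible, and so is (\ref{lev}). Since
$$\det\begin{pmatrix}2&-\frac32\\1&-1\end{pmatrix}\neq0,$$
the last two equations determine $\partial_x^7F$ and $\partial_x^5p$. Each of the first four equations then determines one of the remaining elements of (\ref{top}).

Let $E'\subset E$ be the subfield generated by $\Lambda$, by the finitely many pure $x$-derivatives of rank at most $6$ of the six unknowns, and by all their derivatives with respect to $y$ and $u$. It contains every derivative of rank at most $7$ other than those in (\ref{top}). By the claim it contains these too. So $E'$ is stable under $\partial_x$, and $E'=E$.
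\end{proof}

\subsection{Elimination of the metric}
Let $\Omega$ be the $E$-vector space of K\"ahler differentials of $E$ over $\bbC$, with universal derivation $\delta$. Following Johnson \cite{Jo}, we let $\partial_y$ act on $\Omega$ by
$$\partial_y(f\,\delta q)=f_y\,\delta q+f\,\delta(q_y),$$
and similarly $\partial_u$. This makes $\Omega$ a left module over the ring $E[\partial_y,\partial_u]$ of differential operators. The ring is left Noetherian, because its associated graded ring is a polynomial ring over $E$. By Lemma \ref{fg} the module is finitely generated.

Hence the increasing sequence of submodules generated by
$$\delta F,\ \delta(\partial_xF),\ \dots,\ \delta(\partial_x^jF),\qquad j=0,1,2,\dots,$$
becomes stationary. So for some $j$ the differential $\delta(\partial_x^jF)$ is an $E$-linear combination of finitely many $\delta(\partial_x^i\partial_y^k\partial_u^lF)$ with $i<j$. For $d=2$ the terms with $l>0$ vanish. For $d=1$ the terms with $k+l>0$ vanish.

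In characteristic zero, elements with linearly dependent differentials are algebraically dependent. Thus $\mathfrak p$ contains a nonzero polynomial, with constant coefficients, in $F$ and its derivatives with respect to the first $d$ variables. The product of these polynomials over the finitely many $\mathfrak p$ lies in $\mathfrak a_d$. Since the function $F$ in (\ref{hyp}) is real, we may replace this product by its real or imaginary part, whichever is nonzero. We have arrived at our second main result.

\begin{theorem}\label{local}
For each $d=1,2,3$ there is a nonzero real polynomial $\Pi_d$, in a function of $d$ variables and finitely many of its derivatives, with the following property. If an open piece of a strictly pseudoconvex hypersurface (\ref{hyp}) of class $d$ has an Einstein lift, with any cosmological constant and of any Petrov type, then $\Pi_d[F]=0$ on that piece.
\end{theorem}

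Thus all tubes with Einstein lifts satisfy one and the same algebraic ordinary differential equation.

If $k$ is at least the order of $\Pi_d$, then $\Pi_d[F](0)$ is a nonzero polynomial in the coefficients of a polynomial $F$ of degree at most $k$. When it does not vanish, $\Pi_d[F]$ cannot vanish on an open set. This gives the following corollary.

\begin{corollary}
Let $d\in\{1,2,3\}$ and let $k$ be large. For all real polynomials $F$ of degree at most $k$ in $d$ variables, outside a proper algebraic subset, no strictly pseudoconvex open piece of (\ref{hyp}) has an Einstein lift.
\end{corollary}

\subsection{Examples}

\begin{example}
The tube
$$\im w=\Gamma(\re z),\qquad\re z>0,$$
is real analytic and has two commuting symmetries. It is strictly pseudoconvex because $\Gamma''>0$. By H\"older's theorem \cite{Ho} the Gamma function satisfies no algebraic differential equation. So no open piece of this tube has an Einstein lift.
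\end{example}

\begin{example}
The function $s\mapsto\Gamma(2+s)$ is convex and increasing for $s\geq0$. Hence
$$|w|^2+|z|^2+\Gamma(2+|z|^2)=2$$
is a real analytic, strictly convex sphere in $\bbC^2$. No open piece of it has an Einstein lift.

Indeed, on the dense set $zw\neq0$ it is locally equivalent, in the coordinates $\log z$ and $-i\log w$, to the tube with
$$\exp\big(-2F(x)\big)=2-s-\Gamma(2+s),\qquad s=\exp(2x).$$
Suppose that $\Pi_1[F]$ vanishes on an interval. Then $s$, $\exp(-2F)$ and all derivatives of $F$ generate a field of finite transcendence degree over $\bbC$. This field is stable under $\der/\der s$ and contains $\Gamma(2+s)$, which again contradicts H\"older's theorem.
\end{example}

By \cite{HLN}, both examples have local lifts satisfying (\ref{ein}) for every $\Lambda$. The obstruction comes entirely from the last Einstein equation, $\Phi=0$.

\end{document}
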